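\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The complex spectrum of random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a random walk in an i.i.d.\ random environment on a large $d$-dimensional torus. Its transition matrix is not normal, and in dimensions $d\ge2$ it was not known whether the eigenvalues have a limiting distribution. We prove that they do, and that the limit is the Brown measure of the walk on $\Z^d$. We assume only a H\"older regularity of the single-site law on its own affine hull. The disorder and the drift are arbitrary, and neither ellipticity nor ballisticity is needed. The result comes with a rate and extends to finite quotients of non-commutative groups. We also show that, for a non-deterministic environment on $\Z^d$, the limit gives mass at most $(\log\frac1t)^{-2+o(1)}$ to discs of radius $t$. The proof combines small fractional moments of minors with a capacity inequality for stable polynomials.
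\end{abstract}

\section{Introduction}

This paper concerns the eigenvalues of the transition matrix of a random walk in random environment (RWRE). Fix $d\ge1$ and a finite set $S$ which generates the group $\Z^d$, for instance the $2d$ unit vectors. Let $\mu$ be a probability measure on the set of probability vectors indexed by $S$. Let $G$ be either $\Z^d$ or the torus $\T_L:=(\Z/L\Z)^d$. An {\it environment} on $G$ is a family $\omega=\{\omega(x,\cdot):x\in G\}$ of independent vectors with law $\mu$, and we write $\P$ and $\E$ for its law and expectation. The walk jumps from $x$ to $x+h$ with probability $\omega(x,h)$, so that its transition operator on $\ell^2(G)$ is
\begin{equation}\label{defP}
(P_Gf)(x):=\sum_{h\in S}\omega(x,h)f(x+h).
\end{equation}
For finite $G$, the {\it empirical spectral distribution} $\nu_G$ puts mass $1/|G|$ on each eigenvalue of $P_G$, counted with algebraic multiplicity. It is a random probability measure on the closed unit disc.

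There is a natural candidate for the limit of $\nu_{\T_L}$. Let $P$ be the operator on the infinite lattice and let $o$ be the origin. For $z\in\C$ and $\eps>0$ set
\begin{equation}\label{defU}
U_\eps(z):=\tfrac12\,\E\big\langle \mathbf 1_o,\log\big((P-z)^*(P-z)+\eps\big)\mathbf 1_o\big\rangle,
\qquad U(z):=\lim_{\eps\downarrow0}U_\eps(z).
\end{equation}
By a theorem of Brown \cite{Br}, there is a unique compactly supported probability measure $\nu$ such that $U(z)=\int\log|w-z|\,\nu(dw)$ for all $z$. It is called the {\it Brown measure} of $P$. The Brown measure is expected to describe lattice operators with periodic boundary conditions, see \cite{PIBB}. For RWRE this expectation reads as follows.

\begin{conjecture}\label{conj}
As $L\to\infty$, the measures $\nu_{\T_L}$ converge weakly to $\nu$.
\end{conjecture}

For reversible environments the existence of a limit follows from the ergodic theorem, whatever the boundary condition \cite{BCC10}. Without reversibility, local convergence of the operators is not enough. Already for a homogeneous elliptic nearest-neighbour walk with drift, the walk killed outside a box has real spectrum while the walk on the torus does not. The obstacle is the possible presence of extremely small singular values of $P_G-z$, see \cite{BC}. It can be removed by adding a small dense Gaussian matrix \cite{Sn}, but this changes the model.

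Goldsheid and Khoruzhenko \cite{GK00,GK05} used transfer matrices to treat tridiagonal matrices, which include nearest-neighbour walks in $d=1$. Han \cite{Ha} points out that theirs is the only case of fixed bandwidth in which the limit has been shown to exist. In higher dimensions, the spectrum of a diffusion with random drift was studied non-rigorously by Chalker and Wang \cite{CW}. Bordenave, Caputo and Chafa\"{\i} \cite{BCC12,BCC14} found the limit for random Markov matrices and generators on graphs of diverging degree. For bounded average degree, convergence is known for directed Erd\H{o}s--R\'enyi graphs \cite{SSS} and for random regular digraphs \cite{HH}, where the graph itself is random. Han and Song \cite{HS} compare logarithmic potentials with Brown potentials through second moments, for matrices with a variance profile.

Let $\mathcal A\subset\R^S$ be the affine hull of the support of $\mu$. We call $\mu$ {\it regular} if there are $C,\theta>0$ such that
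\begin{equation}\label{reg}
\mu(|\ell|\le t)\le Ct^\theta
\end{equation}
for all $t>0$ and all affine functions $\ell:\mathcal A\to\R$ with $\max_{\operatorname{supp}\mu}|\ell|=1$. Our main result is the following.

\begin{thm}\label{torusThm}
Let $d\ge1$ and let $\mu$ be regular. Then $\nu_{\T_L}$ converges weakly to $\nu$ almost surely, for any coupling of the environments on the different tori.
\end{thm}

\begin{remark}
By H\"older's inequality, $\mu$ is regular if it has a density in $L^p$, for some $p>1$, with respect to Lebesgue measure on $\mathcal A$. This includes all Dirichlet environments. The hull $\mathcal A$ may have any dimension, so balanced environments and environments with a random drift along a single axis are allowed as well. Laws with atoms, other than point masses, are not regular, and for them we do not settle Conjecture \ref{conj}.
\end{remark}

The proof uses no geometry of $\Z^d$. Let $\Gamma$ be an infinite residually finite group with identity $o$, generated by a finite set $S$. With $xh$ in place of $x+h$, formulas \eqref{defP} and \eqref{defU} define $P_G$ for every quotient $G$ of $\Gamma$, and the Brown measure $\nu$ of $P=P_\Gamma$. For a finite quotient $G$, let $R(G)$ be the largest radius $R$ such that the quotient map is injective on the ball of radius $R$ around $o$ in the word metric of $S\cup S^{-1}$. For $a\in\R^S$ put
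$$
(C_af)(x):=\sum_{h\in S}a(h)f(xh),
$$
and call $a$ {\it normal} if $C_a$ is a normal operator on $\ell^2(\Gamma)$. This is an identity in the group algebra, so $C_a$ is then normal on every quotient. If $\Gamma$ is abelian, all vectors are normal. In any group, point masses and symmetric vectors are normal.

\begin{thm}\label{groupThm}
Let $\mu$ be regular and suppose that $\mathcal A$ contains a normal vector. For each $\varphi\in C_c^\infty(\C)$ there are $C,c>0$ such that, for every finite quotient $G$ of $\Gamma$ with $R:=R(G)\ge C$ and every $t\in(0,c)$,
$$
\P\Big(\Big|\int\varphi\,d\nu_G-\int\varphi\,d\nu\Big|>C\,\frac{\log\log R}{\log R}+t\Big)\le 2e^{-ct^2|G|}.
$$
\end{thm}

In particular, the conclusion holds on Cayley graphs of large girth, for every regular law whose support spans the simplex. Our last result bounds the concentration of the limit.

\begin{thm}\label{regThm}
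Let $\Gamma=\Z^d$, and let $\mu$ be regular and not a point mass. There is $C$ such that for all $z\in\C$ and $0<t<1/C$,
$$
\nu\big(\{w:|w-z|\le t\}\big)\le C\,\frac{\log\log(1/t)}{\log^2(1/t)}.
$$
\end{thm}

Boundedness of $U$ alone would give the power $1$ of the logarithm, as in \cite{CS}. The power $2$ is that of Dyson's singularity \cite{KV}, which Sinai's walk exhibits at $z=1$, see \cite{BCGL}.

As usual since Girko (see \cite{BC}), we study the determinant of $M:=P_G-z$. We do not estimate the least singular value of $M$. Instead we compare $\det M^*M$ with
\begin{equation}\label{control}
\det(M^*M+\eta^2Q),
\end{equation}
where $Q$ is a deterministic matrix built from the directions in which a row of $P_G$ fluctuates. Since the rows sum to one, $Q$ is singular, and it is the normal vector in $\mathcal A$ that keeps \eqref{control} from being too small. By the Cauchy--Binet formula, \eqref{control} is a sum of squared minors in which some rows of $M$ are removed and some other rows are inserted. A small fractional moment reduces this sum to a single deterministic pattern of removals and insertions. The randomness of a row can pay for a removal and an insertion at the {\it same} site, but in this pattern they may be far apart. This is where the absence of a boundary is used. On average over all translates of the pattern, each site loses as many rows as it gains. A capacity inequality of the kind introduced by Gurvits \cite{Gu} turns this balance on average into an exact balance, at a small cost.

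Subsection \ref{affineSub} contains two estimates for multi-affine functions of the environment. In subsection \ref{regSub} we state the comparison just described as Lemma \ref{keyLem}. The three theorems are deduced from it in subsections \ref{potSub} to \ref{regThmSub}. Section \ref{keySec} contains the proof of Lemma \ref{keyLem}.

\section{Preliminaries and proofs of the theorems}

From now on the assumptions of Theorem \ref{groupThm} are in force. We first show that the logarithm of a minor is concentrated. We then introduce two regularizations of the determinant, use them to prove convergence of the logarithmic potentials, and draw the consequences.

Throughout, $G$ is a finite quotient of $\Gamma$ and $N:=|G|$. Constants $C,c$ may change from line to line. They may depend on $S$, on $\mu$, and on a disc or test function fixed beforehand, but never on $G$. For small $t>0$ we write
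$$
\psi(t):=\frac{\log\log(1/t)}{\log(1/t)}.
$$

\subsection{Multi-affine functions of the environment}\label{affineSub}

Fix a normal vector $a\in\mathcal A$ and a basis $b_1,\dots,b_r$ of the vector space $\mathcal A-a$, where $r\ge0$. Write
$$
\omega(x,\cdot)=a+\sum_{j=1}^r\xi_j(x)b_j.
$$
The vectors $\xi(x)\in\R^r$ are i.i.d.\ and bounded. A polynomial $F$ in these variables, with complex coefficients, is {\it multi-affine} if it is affine in $\xi(x)$ for each $x\in G$. We set
$$
m(F):=\E\log|F|,
$$
which equals $-\infty$ if $F$ is the zero polynomial.

\begin{lem}\label{affineLem}
There are $K\ge1$ and $s_0\in(0,1/2]$, depending only on the law of $\xi(o)$, such that every non-zero multi-affine $F$ has the following properties.
\begin{enumerate}
\item[(a)] $m(F)$ is finite, and $m(F)\ge m\big(\partial F/\partial\xi_j(x)\big)-K$ for all $x$ and $j$.
\item[(b)] $\E|F|^s\le\exp\{s\,m(F)+Ks^2N\}$ whenever $|s|\le s_0$.
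\end{enumerate}
\end{lem}

\begin{proof}
Consider first a non-zero affine function $\ell=c_0+\sum_jc_j\xi_j$ of a single site, with complex coefficients. Let $\|\ell\|$ be the maximum of $|\ell|$ on the support of $\mu$. This is a norm, hence equivalent to $\max_{0\le j\le r}|c_j|$. The real or the imaginary part of $\ell$ has norm at least $\|\ell\|/2$. By \eqref{reg}, the non-negative variable $\log(\|\ell\|/|\ell|)$ therefore has an exponential tail, uniformly in $\ell$. Using $e^y\le1+y+y^2e^{|y|}$ for the second bound, we find $K$ and $s_0$ such that
\begin{equation}\label{oneSite}
\E\log|\ell|\ge\log\max_{0\le j\le r}|c_j|-K,\qquad
\E e^{s(\log|\ell|-\E\log|\ell|)}\le e^{Ks^2}\quad(|s|\le s_0).
\end{equation}

Now write $F=c_0+\sum_jc_j\xi_j(x)$, where the $c_j$ are multi-affine and do not involve $\xi(x)$. Conditioning on the other sites gives $m(F)\ge m(c_j)-K$ for $0\le j\le r$. This is the inequality in (a). Since $F$ is bounded, finiteness follows by induction on the number of sites on which $F$ depends. In particular $F\neq0$ almost surely.

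For (b), enumerate $G$ as $1,\dots,N$ and let $\mathcal F_x$ be generated by $\xi(1),\dots,\xi(x)$. Let $\E_x$ denote integration over $\xi(x)$ only, and put $Y_x:=\log|F|-\E_x\log|F|$. By independence, the increments of the martingale $\E(\log|F|\mid\mathcal F_x)$ are $\Delta_x=\E(Y_x\mid\mathcal F_x)$. Jensen's inequality and \eqref{oneSite} give
$$
\E(e^{s\Delta_x}\mid\mathcal F_{x-1})\le\E(\E_xe^{sY_x}\mid\mathcal F_{x-1})\le e^{Ks^2}.
$$
Iterating over $x$ proves (b).
\end{proof}

\subsection{Two regularizations of the determinant}\label{regSub}

For $z\in\C$ define the following matrices on $\ell^2(G)$:
$$
M:=P_G-z,\qquad M_0:=C_a-z,\qquad B_j:=C_{b_j},\qquad Q:=\sum_{j=1}^rB_j^*B_j.
$$
If $\Xi_j$ is the diagonal matrix with entries $\xi_j(x)$, then
\begin{equation}\label{decomp}
M=M_0+\sum_{j=1}^r\Xi_jB_j.
\end{equation}
Thus $\det M$ is multi-affine. It is a non-zero polynomial unless $z$ is one of the finitely many eigenvalues of $C_a$, and we discard these values of $z$. The finite-volume counterparts of \eqref{defU} are
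$$
U_{G,\eps}(z):=\frac1{2N}\E\log\det(M^*M+\eps),\qquad U_G(z):=\frac1N\E\log|\det M|.
$$
The first of these is a local quantity.

\begin{lem}\label{localLem}
Let $D\subset\C$ be a disc. For $z\in D$ and $0<\eps\le1$,
$$
|U_{G,\eps}(z)-U_\eps(z)|\le C\eps^{-1}e^{-c\eps R(G)}.
$$
\end{lem}

\begin{proof}
On $G$ and on $\Gamma$ the transition operator has norm at most $|S|$. Choose $\Lambda$ such that $M^*M+1\le\Lambda$ in both cases, for all $z\in D$. The operator $W:=1-(M^*M+\eps)/\Lambda$ has norm at most $1-\eps/\Lambda$, and
$$
\log(M^*M+\eps)=\log\Lambda-\sum_{k\ge1}W^k/k.
$$
By invariance of $\P$ under left translations, $N^{-1}\E\operatorname{Tr}W^k=\E\langle\mathbf 1_o,W^k\mathbf 1_o\rangle$. This is a sum over closed paths of at most $2k$ steps from $o$, so it has the same value on $G$ and on $\Gamma$ when $2k\le R(G)$. The remaining terms are bounded by a geometric series.
\end{proof}

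The next lemma concerns the second regularization \eqref{control}. It is the central estimate of the paper, and it is proved in section \ref{keySec}.

\begin{lem}\label{keyLem}
There are $C,\eta_0>0$ such that for all $G$, all $z\in\C$ and all $\eta\in(0,\eta_0)$,
$$
\tfrac12\,\E\log\det(M^*M+\eta^2Q)\le\E\log|\det M|+C\psi(\eta)N.
$$
\end{lem}

\subsection{Convergence of the logarithmic potentials}\label{potSub}

We now link the two regularizations through the deterministic matrix
$$
H_0:=M_0^*M_0+Q.
$$
Denote by $\lambda_1(A)\le\dots\le\lambda_N(A)$ the eigenvalues of a Hermitian matrix $A$.

\begin{lem}\label{linkLem}
There are $C,C_0$, not depending on $z$, such that for all small $\eps>0$,
\begin{equation}\label{link}
0\le U_{G,\eps}(z)-U_G(z)\le C\psi(\eps)+\frac1{2N}\sum_{i=1}^N\log\Big(1+\frac{C_0\sqrt\eps}{\lambda_i(H_0)}\Big).
\end{equation}
\end{lem}

\begin{proof}
The first inequality is clear. Let $\eta:=\eps^{1/4}$ and $H:=M^*M+\eta^2Q$. Since the $\xi(x)$ are bounded, \eqref{decomp} and the Cauchy--Schwarz inequality give $\|M_0f\|^2\le2\|Mf\|^2+C\langle f,Qf\rangle$. Hence $H_0\le C_0\eta^{-2}H$, and by the min-max principle $\lambda_i(H)\ge\sqrt\eps\,\lambda_i(H_0)/C_0$. Therefore
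$$
\log\det(M^*M+\eps)\le\log\det(H+\eps)\le\log\det H+\sum_{i=1}^N\log\Big(1+\frac{C_0\sqrt\eps}{\lambda_i(H_0)}\Big).
$$
Take expectations, apply Lemma \ref{keyLem}, and use $\psi(\eps^{1/4})\le4\psi(\eps)$.
\end{proof}

Let $\alpha_1,\dots,\alpha_N$ be the eigenvalues of $C_a$ on $\ell^2(G)$. As $C_a$ is normal, the eigenvalues of $M_0^*M_0$ are $|\alpha_i-z|^2$. From $H_0\ge M_0^*M_0$ and $\log(1+t)\le4t^{1/4}$ we obtain, for any disc $D$ and any $y>0$,
\begin{equation}\label{normalBound}
\int_D\frac1N\sum_{i=1}^N\log\Big(1+\frac y{\lambda_i(H_0)}\Big)dz
\le\frac{4y^{1/4}}N\sum_{i=1}^N\int_D\frac{dz}{|\alpha_i-z|^{1/2}}\le Cy^{1/4},
\end{equation}
where $dz$ is Lebesgue measure on $\C$.

\begin{lem}\label{potLem}
For each disc $D$ there is $C$ such that, whenever $R:=R(G)\ge C$,
$$
\int_D|U_G-U|\,dz\le C\psi(1/R).
$$
\end{lem}

\begin{proof}
By \eqref{link} and \eqref{normalBound}, for all small $\eps$ and all $G$,
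\begin{equation}\label{gapG}
\int_D(U_{G,\eps}-U_G)\,dz\le C\psi(\eps).
\end{equation}
This remains true if $U_G$ is replaced by the larger function $U_{G,\eps'}$, where $0<\eps'<\eps$. Since $\Gamma$ is residually finite, we may let $R(G)\to\infty$ and apply Lemma \ref{localLem}. We then let $\eps'\downarrow0$. By monotone convergence,
\begin{equation}\label{gapGamma}
\int_D(U_\eps-U)\,dz\le C\psi(\eps).
\end{equation}
The integrands in \eqref{gapG} and \eqref{gapGamma} are non-negative. Combining the two bounds with Lemma \ref{localLem} gives
$$
\int_D|U_G-U|\,dz\le C\psi(\eps)+C\eps^{-1}e^{-c\eps R}.
$$
It remains to choose $\eps=R^{-1/2}$.
\end{proof}

\subsection{Proofs of Theorems \ref{groupThm} and \ref{torusThm}}

Let $D$ be a disc containing the support of $\varphi$, and write $F_z:=\det(P_G-z)$. Green's formula gives
$$
\int\varphi\,d\nu_G-\int\varphi\,d\nu=\frac1{2\pi}\int_D\Delta\varphi(z)\Big(\frac1N\log|F_z|-U(z)\Big)dz.
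$$
By Lemma \ref{potLem}, the absolute value of this difference is at most $C\psi(1/R)+CX/N$, where
$$
X:=\frac1{|D|}\int_D\big|\log|F_z|-m(F_z)\big|\,dz.
$$
Jensen's inequality and Lemma \ref{affineLem}(b), used with $s$ and $-s$, show that $\E e^{sX}\le2e^{Ks^2N}$ for $0<s\le s_0$. For $0<t\le2Ks_0$ we take $s=t/(2K)$ and obtain
$$
\P(X>tN)\le2e^{-t^2N/(4K)}.
$$
After rescaling $t$, this proves Theorem \ref{groupThm}.

For $\Gamma=\Z^d$ every vector is normal, $R(\T_L)\to\infty$, and $N=L^d$. The Borel--Cantelli lemma, applied to a countable dense family of test functions, shows that almost surely $\nu_{\T_L}\to\nu$ vaguely. All these measures have mass one, so the convergence is weak. This proves Theorem \ref{torusThm}. \qed

\subsection{Proof of Theorem \ref{regThm}}\label{regThmSub}

Here $r\ge1$. For $\vartheta\in\R^d$ set
$$
\hat b_j(\vartheta):=\sum_{h\in S}b_j(h)e^{ih\cdot\vartheta},\qquad q(\vartheta):=\sum_{j=1}^r|\hat b_j(\vartheta)|^2.
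$$
On $\T_L$, the eigenvalues of $Q$ are the values of $q$ at the points $2\pi x/L$, $x\in\T_L$.

We first check that $q^{-\beta}$ is integrable on $[0,2\pi]^d$ for some $\beta\in(0,1)$. Choose $k\in\Z^d$ such that the numbers $h\cdot k$, $h\in S$, are distinct. The vector $b_1$ is non-zero and sums to zero, so it has at least two non-zero entries. Hence
$$
|\hat b_1(\vartheta+\phi k)|=c\prod_{l=1}^n|e^{i\phi}-w_l(\vartheta)|,
$$
where $c>0$ and $n\ge1$ do not depend on $\vartheta$. By H\"older's inequality, the integral over $\phi\in[0,2\pi]$ of the power $-1/(2n)$ of this expression is bounded uniformly in $\vartheta$. Integrating over $\vartheta$ shows that $\beta=1/(4n)$ works.

Next we make \eqref{gapGamma} pointwise. Put $y:=C_0\sqrt\eps$. For $\lambda,\delta>0$,
$$
\log\Big(1+\frac y\lambda\Big)\le\log\Big(1+\frac y{\lambda+\delta}\Big)+\log\Big(1+\frac\delta\lambda\Big).
$$
Insert this in \eqref{link} and average over a disc $D$. Bound the first resulting sum using $H_0\ge Q$, and the second using \eqref{normalBound}. Let $L\to\infty$, using Lemmas \ref{localLem} and \ref{potLem}, and then let $\delta\downarrow0$. Since $\log(1+t)\le t^\beta/\beta$, we get
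$$
\frac1{|D|}\int_D(U_\eps-U)\,dz\le C\psi(\eps)+\frac1{2(2\pi)^d}\int_{[0,2\pi]^d}\log\Big(1+\frac y{q(\vartheta)}\Big)d\vartheta\le C\psi(\eps),
$$
with constants that do not depend on $D$. The singular values of $M$ are $1$-Lipschitz in $z$, so $U_{G,\eps}$ and its limit $U_\eps$ are $\eps^{-1/2}$-Lipschitz. As $U$ is subharmonic, its averages over shrinking discs converge to its value at the centre. Thus, for every $z\in\C$,
$$
0\le U_\eps(z)-U(z)\le C\psi(\eps).
$$

Finally, let $\overline U$ be the mean of $U$ on the circle of radius $\sqrt t$ around $z$. Then
$$
\tfrac12\log(1/t)\,\nu(\{w:|w-z|\le t\})\le\int\log^+\frac{\sqrt t}{|w-z|}\,\nu(dw)=\overline U-U(z)\le\sqrt{t/\eps}+C\psi(\eps).
$$
The choice $\eps=\sqrt t$ completes the proof. \qed

\section{Comparison of the determinant with its regularization}\label{keySec}

It remains to prove Lemma \ref{keyLem}. Subsection \ref{capSub} contains a deterministic inequality for stable polynomials. In subsection \ref{fracSub} we expand \eqref{control} in minors and reduce sums of minors to a single term. The two estimates are combined in subsection \ref{keySub}.

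\subsection{A capacity inequality}\label{capSub}

A polynomial is {\it stable} if it does not vanish when all its variables have positive imaginary part. We use two standard facts, see \cite[Section 2]{Wa}.
\begin{enumerate}
\item[(i)] If $A_1,\dots,A_n$ are positive semidefinite Hermitian matrices, then $\det(\sum_iw_iA_i)$ is stable or identically zero.
\item[(ii)] Identifying two variables of a stable polynomial, differentiating it in one variable, or giving one variable a real value yields a polynomial which is stable or identically zero.
\end{enumerate}

Gurvits' inequality \cite{Gu} loses a factor $e$ for each variable, which is too much here. We need a loss that vanishes as the parameter $\alpha$ below tends to zero. Inequalities of this type are due to Anari and Oveis Gharan \cite{AO}, see also \cite{SV}. For a different link between capacity and Fuglede--Kadison determinants, see \cite{MS}. We give a direct proof of the version that we use, following Gurvits' induction.

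\begin{lem}\label{capLem}
Let $p(y_1,t_1,\dots,y_N,t_N)$ be a stable polynomial with non-negative coefficients, of degree at most one in each $y_x$. Let $\alpha\in(0,1]$ and $\kappa>0$, and suppose that
$$
p(y,t)\ge\kappa\prod_{x=1}^Ny_x^{1-\alpha}t_x^\alpha\qquad\text{for all positive }y_x,t_x.
$$
Then
$$
\prod_{x=1}^N(\partial_{y_x}+\partial_{t_x})\,p\,\Big|_{y=t=0}\ge(\alpha/e)^{\alpha N}\kappa.
$$
\end{lem}

\begin{proof}
Let $N=1$. The polynomial $p(y+\delta,t+\delta)$ satisfies the same assumptions for $\delta>0$, and we may let $\delta\downarrow0$ at the end. So we can assume that $A:=p(0,0)>0$. Write $p=p_0(t)+yp_1(t)$, and set $\beta:=p_1(0)$ and $\gamma:=p_0'(0)$. We must bound $\beta+\gamma$ from below.

By (ii), the roots of $p_0$ are real, and hence negative. So $p_0(t)\le Ae^{\gamma t/A}$ for $t\ge0$. If $\operatorname{Im}t>0$, then $\operatorname{Im}(p_1(t)/p_0(t))\le0$, since otherwise $y=-p_0(t)/p_1(t)$ would contradict stability. The function $p_1/p_0$ is real and analytic on $[0,\infty)$, so its derivative there is non-positive. It follows that
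$$
\kappa\,y^{1-\alpha}t^\alpha\le p(y,t)\le(A+\beta y)e^{\gamma t/A}\qquad(y,t>0).
$$
This forces $\gamma>0$, and also $\beta>0$ if $\alpha<1$. If $\alpha=1$, take $t=A/\gamma$ and let $y\downarrow0$ to get $\kappa\le e\gamma$. If $\alpha<1$, take $t=\alpha A/\gamma$ and $y=(1-\alpha)A/(\alpha\beta)$. By the inequality between geometric and arithmetic means,
$$
\kappa\le\Big(\frac e\alpha\Big)^\alpha\Big(\frac\beta{1-\alpha}\Big)^{1-\alpha}\Big(\frac\gamma\alpha\Big)^\alpha\le\Big(\frac e\alpha\Big)^\alpha(\beta+\gamma).
$$

For general $N$, let $\tilde p:=(\partial_{y_N}+\partial_{t_N})p\,|_{y_N=t_N=0}$. Give the other variables positive values and apply the case $N=1$, as (ii) allows. This yields
$$
\tilde p\ge(\alpha/e)^\alpha\kappa\prod_{x<N}y_x^{1-\alpha}t_x^\alpha.
$$
One obtains $\tilde p$ from $p$ by setting $y_N=t_N=w$, differentiating in $w$, and putting $w=0$. By (ii) it is stable, and we conclude by induction.
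\end{proof}

\subsection{Fractional moments of sums of minors}\label{fracSub}

For $x\in G$, let $v_{x,0}$ be row $x$ of $M$, and let $v_{x,j}$ be row $x$ of $B_j$ for $1\le j\le r$. A {\it selection} is a subset $\sigma$ of $G\times\{0,\dots,r\}$ with $N$ elements. Let $k(\sigma)$ be the number of its elements $(x,j)$ with $j\ge1$. Let $F_\sigma$ be the determinant of the matrix with rows $v_{x,j}$, $(x,j)\in\sigma$, in some fixed order. By \eqref{decomp}, $F_\sigma$ is multi-affine. The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\det(M^*M+\eta^2Q)=\sum_\sigma\eta^{2k(\sigma)}|F_\sigma|^2.
\end{equation}

\begin{lem}\label{fracLem}
Let $s\in(0,s_0]$, $\lambda\in\R$ and $0<\eta\le e^{-\lambda}s^{4/s}$. For any non-empty family $\mathcal S$ of selections,
$$
\tfrac12\,\E\log\sum_{\sigma\in\mathcal S}\eta^{2k(\sigma)}|F_\sigma|^2\le\max_{\sigma\in\mathcal S}\big(m(F_\sigma)-\lambda k(\sigma)\big)+K_1sN,
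$$
where $K_1:=K+r+1$.
\end{lem}

\begin{proof}
Denote the sum by $\Sigma$ and the maximum by $m_*$. We may assume that $m_*>-\infty$. By Jensen's inequality, subadditivity of $t\mapsto t^{s/2}$, and Lemma \ref{affineLem}(b),
$$
\exp\Big\{\frac s2\E\log\Sigma\Big\}\le\sum_{\sigma\in\mathcal S}\eta^{sk(\sigma)}\E|F_\sigma|^s\le e^{sm_*+Ks^2N}\sum_{\sigma\in\mathcal S}(\eta e^\lambda)^{sk(\sigma)}.
$$
There are $\binom Nk\binom{rN}k$ selections with $k(\sigma)=k$, and $(\eta e^\lambda)^s\le s^4$. The last sum is therefore at most
$$
\sum_k\binom Nks^{2k}\binom{rN}ks^{2k}\le(1+s^2)^{N}(1+s^2)^{rN}\le e^{(r+1)s^2N}.
$$
Take logarithms and divide by $s$.
\end{proof}

\subsection{Proof of Lemma \ref{keyLem}}\label{keySub}

Write $F:=\det M$. Fix $s\in(0,s_0]$ and set $\zeta:=e^{-K}s^{4/s}$. Call a selection {\it transversal} if it contains exactly one element $(x,j)$ for each $x\in G$, and let
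$$
Z:=\sum_{\tau\text{ transversal}}\zeta^{2k(\tau)}|F_\tau|^2.
$$
We bound $Z$ from above in terms of $F$, and from below in terms of an arbitrary minor.

By \eqref{decomp}, differentiating $F$ with respect to $\xi_j(x)$ replaces the row $v_{x,0}$ by $v_{x,j}$. So for transversal $\tau$, the minor $F_\tau$ is, up to sign, a derivative of $F$ of order $k(\tau)$. Lemma \ref{affineLem}(a) gives $m(F_\tau)-Kk(\tau)\le m(F)$. Applying Lemma \ref{fracLem} with $\lambda=K$, we find
\begin{equation}\label{upperZ}
\tfrac12\,\E\log Z\le m(F)+K_1sN.
\end{equation}

Now let $\sigma$ be any selection such that $F_\sigma$ is not the zero polynomial and $k:=k(\sigma)\ge1$. Put $\alpha:=k/N$. For $g\in G$, let $g\sigma:=\{(gx,j):(x,j)\in\sigma\}$. Left translations preserve $\P$ and commute with the operators $C_a$ and $B_j$. Hence $|F_{g\sigma}|$ and $|F_\sigma|$ have the same law, and
\begin{equation}\label{invariance}
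m(F_{g\sigma})=m(F_\sigma)\qquad\text{for all }g\in G.
\end{equation}
For a fixed environment, consider the polynomial
\begin{align*}
p(y,t)&:=\det\Big(\sum_{x\in G}y_x\,v_{x,0}^*v_{x,0}+\zeta^2\sum_{x\in G}t_x\sum_{j=1}^rv_{x,j}^*v_{x,j}\Big)\\
&\phantom{:}=\sum_{\sigma'}\zeta^{2k(\sigma')}|F_{\sigma'}|^2\prod_{(x,0)\in\sigma'}y_x\prod_{(x,j)\in\sigma',\,j\ge1}t_x,
\end{align*}
where the second line is again the Cauchy--Binet formula. Almost surely $p$ is non-zero, so it is stable by (i). Its coefficients are non-negative, and it has degree at most one in each $y_x$. The monomials of degree exactly one in every pair $(y_x,t_x)$ come from the transversal selections, so
$$
\prod_{x\in G}(\partial_{y_x}+\partial_{t_x})\,p\,\Big|_{y=t=0}=Z.
$$

For positive $y,t$, the value $p(y,t)$ is at least each of its terms. In particular, it is at least the geometric mean of the $N$ terms $\sigma'=g\sigma$, $g\in G$. In the product of these terms, each $y_x$ occurs $N-k$ times and each $t_x$ occurs $k$ times. Therefore
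$$
p(y,t)\ge\zeta^{2k}\prod_{g\in G}|F_{g\sigma}|^{2/N}\prod_{x\in G}y_x^{1-\alpha}t_x^\alpha.
$$
By Lemma \ref{capLem}, almost surely
$$
Z\ge(\alpha/e)^k\zeta^{2k}\prod_{g\in G}|F_{g\sigma}|^{2/N}.
$$
We take logarithms and expectations and use \eqref{invariance}. By concavity, $\alpha\log(e/\alpha)\le s+\alpha\log(1/s)$. With $\lambda:=\log(1/(\zeta s))$, this gives
\begin{equation}\label{lowerZ}
\tfrac12\,\E\log Z\ge m(F_\sigma)-k\log\frac1\zeta-\frac k2\log\frac e\alpha\ge m(F_\sigma)-\lambda k-sN.
\end{equation}

Together, \eqref{upperZ} and \eqref{lowerZ} show that
$$
m(F_\sigma)-\lambda k(\sigma)\le m(F)+(K_1+1)sN.
$$
This is trivially true also if $F_\sigma$ is the zero polynomial, or if $k(\sigma)=0$, in which case $F_\sigma=\pm F$. So it holds for every selection. We now apply Lemma \ref{fracLem} a second time, to the full sum \eqref{CB}. The result is
$$
\tfrac12\,\E\log\det(M^*M+\eta^2Q)\le m(F)+(2K_1+1)sN
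\qquad\text{whenever }\eta\le e^{-\lambda}s^{4/s}=e^{-K}s^{1+8/s}.
$$

Given a small $\eta$, put $u:=\log(1/\eta)$ and choose $s:=10\psi(\eta)=10\,(\log u)/u$. If $\eta$ is below a constant $\eta_0$ that depends only on $K$ and $s_0$, then $s\le s_0$ and
$$
K+\Big(1+\frac8s\Big)\log\frac1s\le K+\log u+\frac45u\le u.
$$
This is the required condition on $\eta$, and Lemma \ref{keyLem} is proved. \qed

\end{document}
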